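\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.25in, top=1.5in, bottom=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ESS}{\mathbb{S}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Equilibrium states on Toeplitz solenoids]{A direct computation of the
equilibrium states on higher-rank Toeplitz noncommutative solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Afsar, an Huef, Raeburn and Sims proved that, at every positive inverse temperature, the
equilibrium states of a higher-rank Toeplitz noncommutative solenoid correspond to the
probability measures on a classical solenoid. We give a short and self-contained proof of
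their theorem, including their formula for the states. The state attached to a measure is
a vector state for translation operators on an orthant, and the measure is recovered from
the state by compressing to smaller and smaller corners.
\end{abstract}

\maketitle

\section{Introduction}

A tower of covering maps between tori determines a solenoid, and the functions which
factor through one of the tori are dense in its algebra of continuous functions.
Latr\'emoli\`ere and Packer \cite{LP} studied noncommutative solenoids, in which rotation
algebras take the place of the tori. If some of the unitary generators are only required
to be isometries, then one obtains the Toeplitz noncommutative solenoids. These carry
natural dynamics, which rotate the isometries and fix the remaining unitaries.

Since the work of Laca and Raeburn \cite{LR}, Toeplitz algebras have been a rich source
of KMS states. For Toeplitz noncommutative solenoids of rank one, these states were found
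by Brownlowe, Hawkins and Sims \cite{BHS}. Afsar, an Huef, Raeburn and Sims then treated
arbitrary rank, and obtained an explicit formula which parametrises the KMS$_\beta$
states by the probability measures on a classical solenoid \cite[Theorem~2.7]{AaHRS}.
Their proof classifies the KMS states of each building block, derives a subinvariance
relation with continuous parameters, solves that relation by inverting a Laplace
transform one variable at a time, and then matches up the solutions for different blocks.
The first of these steps has since been generalised by Afsar, Laca, Ramagge and Sehnem
\cite{ALRS}, and is also related to the general theory of Afsar, Larsen and Neshveyev
\cite{ALN}. For the higher-rank direct limit, the only proof we know of is the original
one.

Here we prove the full theorem by three short calculations in the direct limit itself.
We do not classify the KMS states of the blocks, and we have no subinvariance relation to
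solve. The point is to test everything on characters of the solenoid. Compressing a KMS
state to the defect projection of the $l$th block multiplies its value on a character by
an explicit scalar, and the limit of these scalars as $l\to\infty$ is the reciprocal of
the factor in the formula of \cite{AaHRS}. So the normalised compressions converge to the
measure we are looking for. The calculus involved comes down to
\[
\int_0^\infty e^{-zt}\,dt=\frac1z\quad\text{and}\quad
\lim_{\varepsilon\to0^+}\frac{1-e^{-\varepsilon z}}{1-e^{-\varepsilon}}=z
\qquad\text{for $\operatorname{Re}z>0$.}
\]

Several ingredients come from earlier work. Studying a KMS state through its compression
to a defect projection is the method of Laca \cite{L}. It is applied to the blocks in
\cite{ALRS}, where it leads to finite Euler products closely related to
our~\eqref{euler}. The same projections give the subinvariance relations in
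\cite[Proposition~3.7]{AaHRS}, and our limit of compressions is a counterpart of the
iterated limit in \cite[Theorem~5.1]{AaHRS}. The exponential density behind our vector
state appears in that theorem, and for rank one in \cite[\S7]{BHS}. Our contribution is
the direct route through these ideas; no result from these papers is assumed.

We set up notation and state the theorem in \S\ref{sec:setup}. In \S\ref{sec:char} we
reduce the KMS condition to a formula on spanning elements. In \S\ref{sec:state} we build
a KMS state from a measure, and in \S\ref{sec:measure} we build a measure from a KMS
state and deduce the theorem.

\section{Toeplitz noncommutative solenoids and their dynamics}\label{sec:setup}

We use the set-up of \cite[\S2]{AaHRS}. Thus $d$ and $k$ are positive integers, and for
each $m\geq1$ we are given a matrix $\theta_m\in M_{k,d}([0,\infty))$, a diagonal matrix
$D_m\in M_k(\NN)$ with diagonal entries at least $2$, a matrix $E_m\in M_d(\NN)$ with
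$\det E_m>1$, and a vector $r^m\in(0,\infty)^k$, subject to
\begin{equation}\label{data}
D_m\theta_{m+1}E_m=\theta_m\quad\text{and}\quad D_mr^{m+1}=r^m.
\end{equation}
In particular, $r^m\to0$ as $m\to\infty$. Vectors are columns, and $e_1,\dots,e_k$ is the
usual basis of $\RR^k$. For $v,w\in\RR^k$ we write $v\vee w$ for the coordinatewise
maximum and $v^+:=v\vee0$. For $w\in[0,\infty)^k$ we write $|w|:=\sum_jw_j$.

The $m$th block $B_m$ is the universal $C^*$-algebra for a unitary representation
$n\mapsto U_n=U_{m,n}$ of $\ZZ^d$ and an isometric representation $p\mapsto V_p=V_{m,p}$
of $\NN^k$ satisfying
\begin{equation}\label{relations}
V_pV_p^*V_qV_q^*=V_{p\vee q}V_{p\vee q}^*\quad\text{and}\quad
U_nV_p=e^{2\pi ip^T\theta_mn}V_pU_n.
\end{equation}
The first relation is Nica covariance \cite{N}. Cancelling isometries in the first and
taking adjoints in the second gives
\begin{equation}\label{relations*}
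V_q^*V_p=V_{(p-q)^+}V_{(q-p)^+}^*\quad\text{and}\quad
V_p^*U_n=e^{2\pi ip^T\theta_mn}U_nV_p^*.
\end{equation}
Since $D_m$ preserves $\vee$, \eqref{data} shows that the elements $U_{m+1,E_mn}$ and
$V_{m+1,D_mp}$ satisfy the relations of $B_m$, and hence define a unital homomorphism
$B_m\to B_{m+1}$. The \emph{Toeplitz noncommutative solenoid} is
$B_\infty:=\varinjlim B_m$. We keep the same names for the images of the generators, so
that $B_\infty$ is universal for the relations of all the blocks together with
\begin{equation}\label{glue}
U_{m,n}=U_{m+1,E_mn}\quad\text{and}\quad V_{m,p}=V_{m+1,D_mp}.
\end{equation}
We call $V_{m,p}U_{m,n}V_{m,q}^*\in B_\infty$ a \emph{monomial of level $m$}. By
\eqref{relations} and~\eqref{relations*}, the monomials of level $m$ span a
$*$-subalgebra $A_m$. The $A_m$ increase with $m$, and their union is dense.

By~\eqref{data}, multiplying each $V_{m,p}$ by $e^{itp^Tr^m}$ preserves all the
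relations. This gives the dynamics $\alpha:\RR\to\Aut B_\infty$, which satisfies
\[
\alpha_t(V_{m,p}U_{m,n}V_{m,q}^*)=e^{it(p-q)^Tr^m}V_{m,p}U_{m,n}V_{m,q}^*.
\]
We fix $\beta>0$ for the rest of the paper. A state $\phi$ is a \emph{KMS$_\beta$ state}
if $\phi(ab)=\phi(b\alpha_{i\beta}(a))$ for all $a,b$ in a dense $\alpha$-invariant
$*$-subalgebra of analytic elements, and the choice of subalgebra is immaterial
\cite[Definition~5.3.1 and Proposition~5.3.7]{BR}. So a state $\phi$ of $B_\infty$ is
KMS$_\beta$ exactly when, for every $m$,
\begin{equation}\label{KMS}
\phi(ab)=e^{-\beta(p-q)^Tr^m}\phi(ba)\quad
\text{for all $a=V_{m,p}U_{m,n}V_{m,q}^*$ and $b\in A_m$.}
\end{equation}

With $\ESS^d:=\RR^d/\ZZ^d$, the relevant classical solenoid is the compact space
\[
X:=\varprojlim(\ESS^d,E_m^T)=\{(x_m)_{m\geq1}:x_m\in\ESS^d,\ x_m=E_m^Tx_{m+1}\}.
\]
The characters $g_{m,n}(x):=e^{2\pi ix_m^Tn}$ span a dense subspace of $C(X)$ and satisfy
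$g_{m,n}=g_{m+1,E_mn}$. Indeed, $C(X)$ is the direct limit of copies of
$C(\ESS^d)=C^*(\ZZ^d)$ along the maps induced by the $E_m$. Thus~\eqref{glue} gives a
unital homomorphism $\iota:C(X)\to B_\infty$ with $\iota(g_{m,n})=U_{m,n}$. We identify
the set $P(X)$ of Borel probability measures with the state space of $C(X)$, and give
all state spaces the weak* topology. A measure $\mu\in P(X)$ is determined by its
\emph{moments}
\[
M_{m,n}(\mu):=\int_Xg_{m,n}\,d\mu\qquad(m\geq1,\ n\in\ZZ^d).
\]

We can now state the theorem. Its proof is completed in \S\ref{sec:measure}.

\begin{thm}[Afsar, an Huef, Raeburn and Sims]\label{main}
Let $\beta>0$. For each $\mu\in P(X)$ there is a KMS$_\beta$ state $\psi_\mu$ of
$(B_\infty,\alpha)$ satisfying
\begin{equation}\label{formula}
\psi_\mu(V_{m,p}U_{m,n}V_{m,q}^*)=\delta_{p,q}\,e^{-\beta p^Tr^m}
\Big(\prod_{j=1}^k\frac{\beta r^m_j}{\beta r^m_j-2\pi i(\theta_mn)_j}\Big)M_{m,n}(\mu)
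\end{equation}
for all $m\geq1$, $n\in\ZZ^d$ and $p,q\in\NN^k$. Moreover, $\mu\mapsto\psi_\mu$ is an
affine homeomorphism from $P(X)$ onto the set of all KMS$_\beta$ states of
$(B_\infty,\alpha)$.
\end{thm}

\begin{remark}
The statement of \cite[Theorem~2.7]{AaHRS} has $\theta_m^Tn$ where we have $\theta_mn$.
Since $\theta_m$ is a $k\times d$ matrix, the latter is intended, and it is what appears
in the proof there.
\end{remark}

\section{A characterisation of the equilibrium states}\label{sec:char}

Our first proposition is the version for $B_\infty$ of \cite[Proposition~3.3]{AaHRS}.
The induction and the Cauchy--Schwarz estimate used there can be replaced by two
applications of a single identity. For the converse we check the KMS condition on
generators only, as in \cite[Lemma~1.9]{ALN}.

\begin{prop}\label{char}
A state $\phi$ of $B_\infty$ is a KMS$_\beta$ state if and only if
\begin{equation}\label{diag}
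\phi(V_{m,p}U_{m,n}V_{m,q}^*)=\delta_{p,q}\,e^{-\beta p^Tr^m}\phi(U_{m,n})
\quad\text{for all $m,n,p,q$.}
\end{equation}
\end{prop}

\begin{proof}
We fix $m$, drop it from the notation, and show that \eqref{KMS} and~\eqref{diag} are
equivalent.

Suppose that~\eqref{KMS} holds. Taking $a=V_p$ gives
$\phi(V_pU_nV_q^*)=e^{-\beta p^Tr}\phi(U_nV_q^*V_p)$, which is~\eqref{diag} when $p=q$.
In general, with $p':=(p-q)^+$ and $q':=(q-p)^+$, the relations \eqref{relations*}
and~\eqref{relations} turn this into
\begin{equation}\label{twice}
|\phi(V_pU_nV_q^*)|=e^{-\beta p^Tr}\,|\phi(V_{p'}U_nV_{q'}^*)|.
\end{equation}
Let $p\neq q$. Passing to the adjoint monomial if necessary, we may assume that
$p'\neq0$. Since $p'-q'=p-q$, applying~\eqref{twice} to the pair $(p',q')$ gives
\[
|\phi(V_{p'}U_nV_{q'}^*)|=e^{-\beta(p')^Tr}\,|\phi(V_{p'}U_nV_{q'}^*)|.
\]
As $e^{-\beta(p')^Tr}<1$, this number is $0$, and then so is~\eqref{twice}.

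Now suppose that~\eqref{diag} holds. It is enough to prove that
\begin{equation}\label{gens}
\phi(U_{n'}b)=\phi(bU_{n'})\quad\text{and}\quad\phi(V_cb)=e^{-\beta c^Tr}\phi(bV_c)
\end{equation}
for $n'\in\ZZ^d$, $c\in\NN^k$ and $b\in A_m$. For then taking complex conjugates gives
$\phi(V_c^*b)=e^{\beta c^Tr}\phi(bV_c^*)$ for all $b\in A_m$, and we get~\eqref{KMS} by
moving the three factors of $a$ one at a time. By linearity we may take $b=V_pU_nV_q^*$.
Then
\[
U_{n'}b=e^{2\pi ip^T\theta n'}V_pU_{n+n'}V_q^*\quad\text{and}\quad
bU_{n'}=e^{2\pi iq^T\theta n'}V_pU_{n+n'}V_q^*.
\]
These are equal if $p=q$, and otherwise $\phi$ vanishes on both. Next,
$V_cb=V_{p+c}U_nV_q^*$, and $bV_c$ is a scalar multiple of
$V_{p+(c-q)^+}U_nV_{(q-c)^+}^*$. In each of these monomials the indices of the two
isometries differ by $p+c-q$, so $\phi$ vanishes on both unless $q=p+c$. In that case
$V_cb=V_{p+c}U_nV_{p+c}^*$ and $bV_c=V_pU_nV_p^*$, and~\eqref{gens} follows
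from~\eqref{diag}.
\end{proof}

\section{The equilibrium state associated to a measure}\label{sec:state}

To handle all the levels at once, we rescale the indices. Let $R_m$ be the diagonal
matrix with entries $\beta r^m_1,\dots,\beta r^m_k$, and put
\[
s(m,p):=R_mp\in[0,\infty)^k\quad\text{and}\quad
\omega(m,n):=2\pi R_m^{-1}\theta_mn\in\RR^k.
\]
From~\eqref{data} we have $R_{m+1}D_m=R_m$ and
$R_{m+1}^{-1}\theta_{m+1}E_m=R_m^{-1}\theta_m$, and so
\begin{equation}\label{levelfree}
s(m+1,D_mp)=s(m,p)\quad\text{and}\quad\omega(m+1,E_mn)=\omega(m,n).
\end{equation}
For $s=s(m,p)$ and $\omega=\omega(m,n)$ we have
\begin{equation}\label{dictionary}
|s|=\beta p^Tr^m,\qquad s^T\omega=2\pi p^T\theta_mn,\qquad
\frac1{1-i\omega_j}=\frac{\beta r^m_j}{\beta r^m_j-2\pi i(\theta_mn)_j}.
\end{equation}

We realise~\eqref{formula} in a tensor product of three Hilbert spaces. The middle one
carries the classical Wiener--Hopf translations, and the first is the usual device for
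producing the factor $\delta_{p,q}$.

\begin{prop}\label{existence}
For each $\mu\in P(X)$ there is a KMS$_\beta$ state $\psi_\mu$
satisfying~\eqref{formula}.
\end{prop}

\begin{proof}
For $s\in[0,\infty)^k$ and $\omega\in\RR^k$, define operators on $L^2([0,\infty)^k)$ by
\[
(T_sh)(w)=h(w-s)\quad\text{and}\quad(W_\omega h)(w)=e^{iw^T\omega}h(w),
\]
where $h$ is taken to be $0$ outside $[0,\infty)^k$. Then $T$ is an isometric
representation, $W$ is a unitary representation, and
$W_\omega T_s=e^{is^T\omega}T_sW_\omega$. Since $T_sT_s^*$ is multiplication by the
characteristic function of $s+[0,\infty)^k$, we also have
$T_sT_s^*T_tT_t^*=T_{s\vee t}T_{s\vee t}^*$. The unit vector $\xi(w):=e^{-|w|/2}$
satisfies
\begin{equation}\label{xi}
T_s^*\xi=e^{-|s|/2}\xi\quad\text{and}\quad
(W_\omega\xi\mid\xi)=\prod_{j=1}^k\int_0^\infty e^{-(1-i\omega_j)u}\,du
=\prod_{j=1}^k\frac1{1-i\omega_j}.
\end{equation}

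Let $\lambda$ be the regular representation of the discrete group $\RR^k$ on
$\ell^2(\RR^k)$, and let $C(X)$ act on $L^2(X,\mu)$ by multiplication. On
$\ell^2(\RR^k)\otimes L^2([0,\infty)^k)\otimes L^2(X,\mu)$ we set
\[
\pi(V_{m,p}):=\lambda_{s(m,p)}\otimes T_{s(m,p)}\otimes1\quad\text{and}\quad
\pi(U_{m,n}):=1\otimes W_{\omega(m,n)}\otimes g_{m,n}.
\]
For each $m$ these are an isometric representation of $\NN^k$ and a unitary
representation of $\ZZ^d$. They satisfy~\eqref{relations} because $R_m$ preserves $\vee$
and because of~\eqref{dictionary}. They satisfy~\eqref{glue} because
of~\eqref{levelfree} and $g_{m,n}=g_{m+1,E_mn}$. Hence they define a representation
$\pi$ of $B_\infty$.

Let $\psi_\mu$ be the vector state of $\pi$ given by $\delta_0\otimes\xi\otimes1$. With
$s=s(m,p)$, $t=s(m,q)$ and $\omega=\omega(m,n)$, \eqref{xi} gives
\begin{align*}
\psi_\mu(V_{m,p}U_{m,n}V_{m,q}^*)
&=(\lambda_{s-t}\delta_0\mid\delta_0)\,(W_\omega T_t^*\xi\mid T_s^*\xi)\,M_{m,n}(\mu)\\
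&=\delta_{p,q}\,e^{-|s|}\Big(\prod_{j=1}^k\frac1{1-i\omega_j}\Big)M_{m,n}(\mu).
\end{align*}
By~\eqref{dictionary}, this is~\eqref{formula}. Comparing with the case $p=q=0$ shows
that $\psi_\mu$ satisfies~\eqref{diag}, so it is a KMS$_\beta$ state by
Proposition~\ref{char}.
\end{proof}

\section{The measure associated to an equilibrium state}\label{sec:measure}

The defect projection of the $l$th block is
\begin{equation}\label{defQ}
Q_l:=\prod_{j=1}^k(1-V_{l,e_j}V_{l,e_j}^*)
=\sum_{p\in\{0,1\}^k}(-1)^{|p|}V_{l,p}V_{l,p}^*;
\end{equation}
Nica covariance shows that the factors commute, and gives the expansion. To see why
$Q_l$ should be useful, look at the representation $\pi$ above. There $Q_l$ restricts the
variable $w$ to the box $\prod_j[0,\beta r^l_j)$. These boxes shrink to the origin, where
$e^{iw^T\omega}=1$, so we expect that in the limit the compression of $U_{m,n}$ only sees
$g_{m,n}$. The next proposition confirms this for an arbitrary KMS state.

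\begin{prop}\label{inverse}
Suppose that $\phi$ is a KMS$_\beta$ state of $(B_\infty,\alpha)$. Then $\phi(Q_l)>0$ for
all $l$, and there is a measure $\mu\in P(X)$ such that
\begin{equation}\label{limit}
\int_Xf\,d\mu=\lim_{l\to\infty}\frac{\phi(Q_l\,\iota(f)\,Q_l)}{\phi(Q_l)}
\quad\text{for $f\in C(X)$.}
\end{equation}
This measure satisfies $\phi=\psi_\mu$.
\end{prop}

\begin{proof}
Fix $m$ and $n$, and write $U:=U_{m,n}$ and $\omega:=\omega(m,n)$. Let $l\geq m$. By
\eqref{glue} and~\eqref{levelfree}, there exists $n'\in\ZZ^d$ with $U=U_{l,n'}$ and
$\omega=\omega(l,n')$. So for $p\in\NN^k$, the relations \eqref{relations}
and~\eqref{relations*} at level $l$ give
\[
UV_{l,p}V_{l,p}^*=e^{is(l,p)^T\omega}\,V_{l,p}UV_{l,p}^*=V_{l,p}V_{l,p}^*U.
\]
Thus $U$ commutes with $Q_l$, and \eqref{defQ} and~\eqref{diag} imply that
\begin{equation}\label{euler}
\begin{split}
\phi(Q_lUQ_l)=\phi(Q_lU)
&=\sum_{p\in\{0,1\}^k}(-1)^{|p|}e^{is(l,p)^T\omega}e^{-\beta p^Tr^l}\phi(U)\\
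&=\phi(U)\prod_{j=1}^k\big(1-e^{-\beta r^l_j(1-i\omega_j)}\big).
\end{split}
\end{equation}
The case $m=1$, $n=0$ says that $\phi(Q_l)=\prod_j(1-e^{-\beta r^l_j})>0$ for all $l$.
Hence $\kappa_l(f):=\phi(Q_l\iota(f)Q_l)/\phi(Q_l)$ defines a state $\kappa_l$ of $C(X)$.
Since $\omega$ does not depend on $l$ and $r^l\to0$, we have
\[
\kappa_l(g_{m,n})
=\phi(U)\prod_{j=1}^k\frac{1-e^{-\beta r^l_j(1-i\omega_j)}}{1-e^{-\beta r^l_j}}
\longrightarrow\phi(U)\prod_{j=1}^k(1-i\omega_j)\quad\text{as $l\to\infty$.}
\]
The $\kappa_l$ have norm one and the $g_{m,n}$ span a dense subspace, so the $\kappa_l$
converge weak* to a state of $C(X)$. This is a measure $\mu\in P(X)$
satisfying~\eqref{limit}, and
\[
\phi(U_{m,n})=\Big(\prod_{j=1}^k\frac1{1-i\omega_j}\Big)M_{m,n}(\mu)=\psi_\mu(U_{m,n}).
\]
Both $\phi$ and $\psi_\mu$ satisfy~\eqref{diag}, so they agree on every monomial, and
are equal.
\end{proof}

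\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{existence} provides KMS$_\beta$ states $\psi_\mu$
satisfying~\eqref{formula}, and Proposition~\ref{inverse} shows that there are no others.
The product in~\eqref{formula} is never zero, so $\psi_\mu$ determines all the moments of
$\mu$, and $\mu\mapsto\psi_\mu$ is injective. For each monomial $a$, \eqref{formula}
shows that $\mu\mapsto\psi_\mu(a)$ is affine and continuous. Since the monomials span a
dense subspace and states have norm one, the same holds for every $a\in B_\infty$. Thus
$\mu\mapsto\psi_\mu$ is a continuous affine bijection from the compact space $P(X)$ onto
the Hausdorff space of KMS$_\beta$ states, and hence is a homeomorphism.
\end{proof}

\end{document}
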